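# The capacity of MIMO phase noise channels to within a constant

Claude

*Autonomous unpublished manuscript*

**Abstract.** Yang and Shamai bounded the multiplexing gain of the MIMO channel with phase noise at each of its $m$ transmit and $n$ receive antennas. Their bounds differ by a factor approaching two. We show that the gain of a generic channel is $\frac12\min\{m,\lceil n/2\rceil\}$, and we determine the capacity up to a bounded term. An additional term $\log\log P$ appears exactly when $n$ is even and $m>n/2$. We compute both coefficients for every channel matrix without zero entries. The proof rests on a geometric formula, accurate to $O(1)$, for the capacity of any channel whose matrix is a trigonometric polynomial in the unknown phases.

## 1. Introduction

### 1.1 Model

Let $\mathbb T=\mathbb R/2\pi\mathbb Z$, and let $G(\theta)$ be a complex $n\times m$ matrix whose entries are trigonometric polynomials on $\mathbb T^p$. Consider
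$$Y_t=G(\Theta_t)X_t+Z_t .$$
The $Z_t$ are i.i.d. $\mathcal{CN}(0,\mathrm{Id})$. The phase process $\{\Theta_t\}$ is stationary and ergodic, has differential entropy rate $\bar h>-\infty$, and is unknown to both terminals. Inputs, phases and additive noise are independent. The capacity is
$$C(P)=\lim_{N\to\infty}\frac1N\sup I(X^N;Y^N),\qquad \frac1N\sum_t\mathbb E\|X_t\|^2\le P .$$
For a fixed matrix $H=(h_{il})$, this includes the following models of Yang and Shamai [1].

- **A** (phase noise on each path): $G=(h_{il}e^{\mathrm i\theta_{il}})$.
- **B1** (phase noise at both ends): $G=\operatorname{diag}(e^{\mathrm i\psi})\,H\operatorname{diag}(e^{\mathrm i\theta})$, with phase vector $(\theta,\psi)\in\mathbb T^{m+n}$.
- **B2, B3**: as B1, with only transmit phases or only receive phases, respectively.

### 1.2 Previous results

Let $r=\lim C(P)/\log P$ be the multiplexing gain. For generic $H$, Yang and Shamai proved that $r$ equals $\frac12$ in model A, $\frac12\min\{m,n\}$ in B2, and $\frac12\min\{2m-1,n\}$ in B3. For B1 they proved
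$$\tfrac12\min\{m,\lceil n/2\rceil\}\le r\le\tfrac12\min\{m,(n-2)^++1\}. \tag{1}$$
These bounds differ whenever $4\le n\le 2m-2$, and they conjectured that the upper bound is loose. To my knowledge, (1) has not been improved.

Finer high-SNR results are known when one terminal has a single antenna [2, 3]. The $2\times2$ case was studied for a restricted class of inputs in [4]. Later work includes Gaussian approximations of the channel [5] and parallel channels driven by two phase noise sources [6].

### 1.3 New results

All asymptotics are as $P\to\infty$.

**Theorem 1.** *In model B1, suppose that every square submatrix of $H$ is nonsingular. Then*
$$C(P)=\tfrac12\min\{m,\lceil n/2\rceil\}\log P+\ell\log\log P+O(1),$$
*where $\ell=1$ if $n$ is even and $m>n/2$, and $\ell=0$ otherwise.*

This closes the gap in (1) and proves the conjecture. It also gives new information where $r$ was known. For example, the generic $2\times2$ channel has capacity $\frac12\log P+\log\log P+O(1)$.

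Theorem 1 is a special case of a formula that needs no genericity beyond nonzero entries. Identify $\mathbb C$ with $\mathbb R^2$, and define the real quadratic map
$$F:\mathbb C^m\to\mathbb R^n,\qquad F(x)=\big(|(Hx)_i|^2\big)_{i\le n}.$$
For $S\subseteq[m]=\{1,\dots,m\}$, let $\mathbb C^S$ be the space of vectors supported on $S$. Using real ranks, put
$$D(S)=\max_{x\in\mathbb C^S}\operatorname{rank}\big(F'(x)|_{\mathbb C^S}\big),\qquad R(S)=\max_{x\in\mathbb C^S}\operatorname{rank}F'(x).$$
Call $S$ *independent* if the corresponding columns of $H$ are linearly independent over $\mathbb C$. Define
$$d=\max_{S\ne\emptyset\text{ independent}}\big(D(S)-|S|+1\big),$$
and call an independent nonempty set attaining this maximum *optimal*.

**Theorem 2.** *In model B1, for every $H$ without zero entries,*
$$C(P)=\frac d2\log P+\ell\log\log P+O(1),\qquad \ell=\max_{S\text{ optimal}}\big(R(S)-D(S)\big).$$

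Informally, the antennas in $S$ fill $D(S)$ dimensions of output amplitudes, and their relative phases use up $|S|-1$ of these. Weaker antennas can move the output in $\ell$ further directions, and the order of magnitude of each displacement carries $\log\log P$.

The number $D(S)$ is the amoeba dimension of the span of the columns in $S$. By [7] it equals $\min\sum_j(2\operatorname{rank}H_{I_j,S}-1)$, taken over all partitions $\{I_j\}$ of the rows. We will not need this formula.

Finally, we treat arbitrary $G$. Let $J(x,\theta)$ be the real $2n\times p$ Jacobian of $\theta\mapsto G(\theta)x$, and let $\mu$ be the uniform probability measure on $\mathbb T^p$. Define
$$V(x)=\Big(\int\det(\mathrm{Id}+J^{\mathsf T}J)\,d\mu\Big)^{1/2},\qquad T(x)=\{G(\theta)x+z:\ \theta\in\mathbb T^p,\ z\in[-1,1]^{2n}\},$$
$$s_\rho(y)=\max\{1/V(x):\ \|x\|\le\rho,\ y\in T(x)\},\qquad \Lambda(\rho)=\int_{\mathbb C^n}s_\rho(y)\,dy .$$
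The maximum of the empty set is $0$. We call $T(x)$ the *tube* of $x$.

**Theorem 3.** *For every $G$,*
$$C(P)=\log\Lambda(\sqrt P)+O(1)=r\log P+\ell\log\log P+O(1),$$
*where $r\ge0$ is rational and $\ell\ge0$ is an integer. Both depend only on $G$, and not on the law of the phase noise.*

Section 6 sharpens the results of [1] for models A and B2 to $O(1)$ accuracy. It also gives a B1 channel with zero entries and $r=7/4$, so gains outside $\frac12\mathbb Z$ occur. We do not determine the $O(1)$ terms.

**Sources of ideas.** The integral $\Lambda$ is a version of Shtarkov's normalizing sum [8]. Its use in the converse is a duality bound in the sense of [9], and the removal of memory follows [1, 2, 9]. Conditioning on the strongest inputs comes from [1]. Changes of variables with polynomial Jacobians were used for noncoherent fading in [10, 11]. Our achievability proof adapts an idea from the work of Katz and Rogers on Kakeya sets [12]: choose a semialgebraic section, and use the polynomial dependence of its Jacobian on a parameter. Lemma 2 is a standard type of estimate in tame geometry [13].

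## 2. Tools

Logarithms are natural. Constants in $\lesssim$, $\asymp$ and $O(1)$ may depend on $G$ and the phase noise law, but never on $P$ or the input. We write $\|M\|_2$ for the $L^2(\mu)$ norm. By Cauchy–Binet,
$$V(x)^2=\sum_M\|M\|_2^2, \tag{2}$$
where $M$ runs over all square minors of $J(x,\cdot)$, including the empty minor $1$. Thus $V\ge1$, and $V^2$ is a polynomial in the real coordinates of $x$.

For a random vector $W$, let $\mathcal H(W)$ be the Shannon entropy of its coordinatewise integer part $\lfloor W\rfloor$.

We regard $\mathbb T$ as the unit circle, a semialgebraic set, and compute derivatives and volumes in angle coordinates. We use four known facts. For the first three see [14].

**(F1)** A semialgebraic family of nonempty sets has a semialgebraic choice function.

**(F2)** A semialgebraic map is $C^1$ on an open set that contains almost every point of its domain.

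**(F3)** The sets in a semialgebraic family have a uniformly bounded number of isolated points.

**(F4)** If $f(\rho,y)$ is semialgebraic and integrable in $y$ for each $\rho$, then $\int f(\rho,y)\,dy$ is a polynomial in globally subanalytic functions of $\rho$ and logarithms of positive such functions [15]; see also [16, Theorem 1.3].

A globally subanalytic function of one variable has a convergent Puiseux expansion at infinity. For large $\rho$, the integral in (F4) is therefore a finite sum $\sum_{j\ge0}a_j(\rho)(\log\rho)^j$ with convergent Puiseux series $a_j$.

**Lemma 1.** *Let $f_\lambda$ be a semialgebraic family of maps between subsets of $q$-dimensional products of lines and circles. There is a constant $c_0$, independent of $\lambda$, such that for all Borel $g\ge0$,*
$$\int g(f_\lambda(u))\,|\det f_\lambda'(u)|\,du\le c_0\int g. \tag{3}$$
*If $f_\lambda$ is bounded and $\mathbb R^q$-valued, and $U$ is a random point of its domain with finite differential entropy, then*
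$$\mathcal H(f_\lambda(U))\ge h(U)+\mathbb E\log|\det f'_\lambda(U)|-\log c_0. \tag{4}$$

*Proof.* A point near which $f_\lambda$ is $C^1$ with nonzero Jacobian is isolated in its fibre. So (3) follows from (F2), (F3) and the area formula.

For (4), take $g(w)=\Pr\{\lfloor f_\lambda(U)\rfloor=\lfloor w\rfloor\}$, which has integral $1$. If $p_U$ is the density of $U$, then (3) gives
$$\mathbb E\big[g(f_\lambda(U))\,|\det f_\lambda'(U)|/p_U(U)\big]\le c_0 .$$
Apply Jensen's inequality to the logarithm. ∎

**Lemma 2.** *Let $Q$ be a fixed product of at least $q$ circles and intervals $[-1,1]$. Let $\Phi:Q\to\mathbb R^q$ be polynomial of bounded degree, trigonometric in the circle variables. Uniformly in the coefficients of $\Phi$,*
$$\operatorname{vol}\Phi(Q)\lesssim\max_{|L|=q}\ \sup_Q|\det\partial_L\Phi|,$$
*where $L$ runs over sets of $q$ coordinates.*

*Proof.* By (F1), choose $\sigma:\Phi(Q)\to Q$ with $\Phi\circ\sigma=\mathrm{id}$, semialgebraic jointly in the point and the coefficients of $\Phi$. The chain rule and Cauchy–Binet give, almost everywhere,
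$$1\le\sum_L|\det\partial_L\Phi(\sigma)|\,|\det\sigma_L'| .$$
Integrate over $\Phi(Q)$. Each $\sigma_L$ takes values in a fixed set of finite volume, so $\int|\det\sigma_L'|\lesssim1$ by (3). ∎

**Lemma 3.** *Let $\Theta\in\mathbb T^p$ have $h(\Theta)>-\infty$. Uniformly over nonzero trigonometric polynomials $M$ of bounded degree,*
$$\mathbb E\,\big|\log|M(\Theta)|-\log\|M\|_2\big|=O(1).$$

*Proof.* Normalize $\|M\|_2=1$. Then $\sup|M|\lesssim1$, so it suffices to bound $\mathbb E\log|M(\Theta)|$ from below. After multiplication by a character, $M$ is a polynomial of degree at most some fixed $\Delta\ge1$ in each $e^{\mathrm i\theta_j}$. Put $\epsilon=1/(2\Delta)$.

Consider first any one-variable polynomial $f=a\prod_k(z-z_k)$ of degree at most $\Delta$. Each coefficient has modulus at most $2^\Delta|a|\prod_k\max(1,|z_k|)$. The integral of $(|z-z_k|/\max(1,|z_k|))^{-1/2}$ over the unit circle is bounded uniformly in $z_k$. By Hölder's inequality, $\int|f|^{-\epsilon}\lesssim|a'|^{-\epsilon}$ for every coefficient $a'$ of $f$.

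Applying this to one variable at a time gives the same statement in $p$ variables. Taking the largest coefficient of $M$ yields $\int|M|^{-\epsilon}\lesssim1$. Finally, Jensen's inequality gives
$$h(\Theta)-\epsilon\,\mathbb E\log|M(\Theta)|\le\log\int|M|^{-\epsilon}d\theta .\qquad∎$$

**Lemma 4.** *Let $W\in\mathbb R^{2n}$ have finite second moment and be independent of $Z\sim\mathcal{CN}(0,\mathrm{Id})$. Then $h(W+Z)=\mathcal H(W)+O(1)$. If $\|W'-W\|_\infty\le1$, then $\mathcal H(W')=\mathcal H(W)+O(1)$.*

*Proof.* Expanding $I(W;W+Z)$ by the chain rule gives
$$h(W+Z)-h(Z)=\mathcal H(W)-\mathcal H(W\mid W+Z)+I(W;W+Z\mid\lfloor W\rfloor).$$
The last term is at most the capacity of a Gaussian channel with bounded input. The conditional entropy is at most the entropy of $\lfloor W\rfloor-\lfloor W+Z\rfloor$, an integer vector with bounded second moment. For the second claim, $\lfloor W'\rfloor-\lfloor W\rfloor$ takes at most $3^{2n}$ values. ∎

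## 3. Proof of Theorem 3

Put $\rho=\sqrt P$.

**Step 1: growth of $\Lambda$.** The function $s_\rho(y)$ is semialgebraic in $(\rho,y)$, at most $1$, and compactly supported in $y$. Taking $x=0$ shows that $\Lambda\ge1$. So (F4) gives, for large $\rho$,
$$\Lambda(\rho)\asymp\rho^{2r}(\log\rho)^\ell$$
with $r\ge0$ rational and $\ell\ge0$ an integer. In particular, for large $\rho$ and all $j\ge1$,
$$\log\Lambda(j\rho)\le\log\Lambda(\rho)+(2r+\ell)\log j+O(1). \tag{5}$$

**Step 2: removing memory.** Let $\Theta=\Theta_1$, $W=G(\Theta)X$ and $Y=W+Z$. Note that $h(\Theta)\ge\bar h$. Let $C_1(P)$ be the supremum of $I(X;Y)$ subject to $\mathbb E\|X\|^2\le P$. Using i.i.d. inputs gives $C\ge C_1$.

Conversely, $h(Y^N\mid X^N)\ge\sum_t h(Y_t\mid X_t,\Theta^{t-1})$, and
$$h(Y_t\mid X_t)-h(Y_t\mid X_t,\Theta^{t-1})\le I(\Theta_t;\Theta^{t-1})\le p\log2\pi-\bar h .$$
Hence $I(X^N;Y^N)\le\sum_tI(X_t;Y_t)+O(N)$. Since $C_1$ is concave and nondecreasing, $C=C_1+O(1)$.

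**Step 3: the conditional entropy.** We claim that, uniformly in $x$,
$$\mathcal H(G(\Theta)x)=\log V(x)+O(1). \tag{6}$$
Every unit lattice cell that meets $\{G(\theta)x:\theta\in\mathbb T^p\}$ lies in $T(x)$. So the left side is at most $\log\operatorname{vol}T(x)$. The maximal minors of the Jacobian of $(\theta,z)\mapsto G(\theta)x+z$ are, up to sign, minors of $J$. Lemma 2 and (2) give $\operatorname{vol}T(x)\lesssim V(x)$.

For the lower bound, use (2) to choose a minor $M$ of $J$, with rows $I$ and columns $L$, such that $\|M\|_2\gtrsim V(x)$. If it is the empty minor, there is nothing to prove. Otherwise apply (4), conditionally on $\Theta_{L^c}$, to the map $\theta_L\mapsto(G(\theta)x)_I$. This gives
$$\mathcal H(G(\Theta)x)\ge h(\Theta_L\mid\Theta_{L^c})+\mathbb E\log|M(\Theta)|-O(1).$$
The first term is at least $h(\Theta)-p\log2\pi$. Lemma 3 now proves (6).

By (6) and Lemma 4, uniformly over all inputs of finite power,
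$$I(X;Y)=\mathcal H(W)-\mathbb E\log V(X)+O(1). \tag{7}$$

**Step 4: converse.** Let $\mathbb E\|X\|^2\le\rho^2$, and put $K=\max\{1,\lceil\|X\|/\rho\rceil\}$. Since $\mathbb EK\le2$, both the entropy of $K$ and $\mathbb E\log K$ are bounded.

For $a\in\mathbb Z^{2n}$, let $w_j(a)$ be the integral of $s_{j\rho}$ over the cell $a+[0,1)^{2n}$. Then $\sum_aw_j(a)=\Lambda(j\rho)$. The cell containing $W$ lies in $T(X)$, so $w_j(\lfloor W\rfloor)\ge1/V(X)$ when $K=j$. Jensen's inequality gives
$$\mathcal H(W\mid K=j)-\mathbb E[\log V(X)\mid K=j]\le\log\Lambda(j\rho).$$
Average over $j$ and use (5) and (7). This yields $I(X;Y)\le\log\Lambda(\rho)+O(1)$.

**Step 5: achievability.** For each $y$ with $s_\rho(y)>0$, choose $x(y)$, $\theta(y)$ and $z(y)$ with
$$y=G(\theta(y))x(y)+z(y),\qquad\|x(y)\|\le\rho,\qquad\|z(y)\|_\infty\le1,\qquad V(x(y))=1/s_\rho(y).$$
By (F1), the choice can be made semialgebraic in $(\rho,y)$. Let $U$ have density $s_\rho/\Lambda(\rho)$, independently of $(\Theta,Z)$, and transmit $X=x(U)$. Then
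$$h(U)=\log\Lambda(\rho)+\mathbb E\log V(X).$$
By (7), it remains to show that $\mathcal H(W)\ge h(U)-O(1)$.

For $\phi\in\mathbb T^p$ define
$$f_\phi(y)=G(\theta(y)+\phi)\,x(y)+z(y).$$
This is a semialgebraic family with parameters $(\rho,\phi)$, and $f_0$ is the identity. For almost every $y$, the function $\phi\mapsto\det f_\phi'(y)$ is a trigonometric polynomial whose degree is bounded in terms of $G$ alone. It equals $1$ at $\phi=0$. So its $L^2$ norm, which is translation invariant, is $\gtrsim1$.

Put $\Psi=\Theta-\theta(U)$. Given $U$, this is a translate of $\Theta$. Lemma 3 therefore shows that the negative part of $\log|\det f'_\Psi(U)|$ has bounded expectation. Also
$$I(U;\Psi)=h(\Psi)-h(\Theta)\le p\log 2\pi-h(\Theta).$$
Since $f_\Psi(U)=W+z(U)$, Lemma 4 and (4), applied conditionally on $\Psi$, give
$$\begin{aligned}\mathcal H(W)&\ge\mathcal H(f_\Psi(U)\mid\Psi)-O(1)\\&\ge h(U\mid\Psi)+\mathbb E\log|\det f'_\Psi(U)|-O(1)\\&\ge h(U)-O(1).\end{aligned}$$
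This proves Theorem 3. ∎

## 4. Proof of Theorem 2

By Theorem 3, we must show that $\Lambda(\rho)\asymp\rho^d(\log\rho)^\ell$, with $d$ and $\ell$ as in Theorem 2. Singletons have $D(S)=1$, so $d\ge1$.

Write $|y|^2=(|y_i|^2)_{i\le n}$. The map $y\mapsto|y|^2$ sends Lebesgue measure on $\mathbb C^n$ to $\pi^n$ times Lebesgue measure on $\mathbb R_+^n$.

### 4.1 Estimates for $V$

Put $\tilde x_l=e^{\mathrm i\theta_l}x_l$ and $u=H\tilde x$.

**Lemma 5.** *In model B1 the following hold.*

(a) *For any $H$, disjoint row sets $I,I'$, and a column set $L$ with $|L|=|I|$,*
$$V(x)\gtrsim\Big\|\prod_{i\in I'}\bar u_i\cdot\det\Big(\frac{\partial|u_i|^2}{\partial\theta_l}\Big)_{i\in I,\,l\in L}\Big\|_2 .$$

(b) *If $H$ has no zero entries, $L$ is independent, and $k\notin L$, then $V(x)\gtrsim|x_k|^n\prod_{l\in L}|x_l|$.*

(c) *For any $k$, $V(x)\lesssim(1+\|x\|)^n\prod_{l\ne k}\max(1,|x_l|)$.*

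*Proof.* (a) The quantity $\det(\mathrm{Id}+J^{\mathsf T}J)$ is invariant under orthogonal changes of output coordinates, and it dominates the square of every minor. Suppose $u_i\ne0$ for all $i\in I\cup I'$, and use radial and tangential unit vectors in these output coordinates. The column of $\psi_i$ then has one nonzero entry, $|u_i|$, in the $i$th tangential row.

Take the tangential rows and the $\psi$-columns indexed by $I\cup I'$, the radial rows indexed by $I$, and the $\theta$-columns indexed by $L$. This minor has modulus
$$\prod_{i\in I\cup I'}|u_i|\cdot\Big|\det\Big(\frac{\partial|u_i|}{\partial\theta_l}\Big)_{I,L}\Big|=2^{-|I|}\prod_{i\in I'}|u_i|\cdot\Big|\det\Big(\frac{\partial|u_i|^2}{\partial\theta_l}\Big)_{I,L}\Big|.$$
If one of these $u_i$ vanishes, so does the right side. Squaring and integrating proves (a).

(b) Choose $I$ with $\det H_{I,L}\ne0$, and let $I'=[n]\setminus I$. For $l\ne k$, the function
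$$\partial|u_i|^2/\partial\theta_l=\mathrm i\big(\bar u_ih_{il}\tilde x_l-u_i\overline{h_{il}\tilde x_l}\big)$$
has frequencies $-1,0,1$ in $\theta_k$. Its coefficient of $e^{-\mathrm i\theta_k}$ is $\mathrm i\,\overline{h_{ik}x_k}\,h_{il}\tilde x_l$. So in the polynomial in (a), the coefficient of $e^{-\mathrm in\theta_k}$ has the constant modulus
$$|x_k|^n\prod_{i=1}^n|h_{ik}|\cdot|\det H_{I,L}|\prod_{l\in L}|x_l| .$$
Parseval's identity in $\theta_k$ gives (b).

(c) The sum of the $\theta$-columns of $J$ equals the sum of its $\psi$-columns. So each minor is a bounded linear combination of minors that avoid the column of $\theta_k$. The column of $\psi_i$ has norm $\lesssim\|x\|$, and that of $\theta_l$ has norm $\lesssim|x_l|$. Apply Hadamard's inequality and (2). ∎

### 4.2 Lower bound on $\Lambda$

Let $S$ be optimal with $R(S)-D(S)=\ell$, and write $D=D(S)$. Choose $\zeta\in\mathbb C^S$ with $\|\zeta\|=1/2$ at which both ranks are maximal and $H\zeta$ has no zero entry. This is possible because these conditions are scale invariant and hold outside a proper real algebraic subset.

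Choose a set $L_0$ of $D$ real coordinates of $\mathbb C^S$ whose columns in $F'(\zeta)$ are independent. Extend these to $D+\ell$ independent columns by a set $L_1$ of $\ell$ real coordinates outside $S$. Choose a row set $I$ on which these columns have a nonzero minor.

For a small constant $\delta>0$, consider
$$x=\rho\zeta+a+t,\qquad a\in[0,\delta\rho]^{L_0},\quad t\in[1,\delta\rho]^{L_1},\quad\eta\in[0,\delta\rho]^{[n]\setminus I},$$
where $a,t,\eta$ vanish in all other coordinates. For $\delta$ small enough, continuity and homogeneity give $\|x\|\le\rho$ and $|(Hx)_i|\ge\delta\rho$ for all $i$. They also show that the map $(a,t,\eta)\mapsto F(x)+\eta$ has Jacobian of modulus $\gtrsim\rho^{D+\ell}$.

If $|y|^2=F(x)+\eta$, then $\big||y_i|-|(Hx)_i|\big|\le1$ for all $i$, so $y\in T(x)$. Lemma 5(c), with $k\in S$, gives
$$s_\rho(y)\ge\frac1{V(x)}\gtrsim\rho^{-(n+|S|-1)}\prod_{\lambda\in L_1}t_\lambda^{-1}.$$
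Apply (3), with $g(w)$ the average of $s_\rho$ over the torus $\{|y|^2=w\}$. Integrating over $a$, $\eta$ and $t$ gives
$$\Lambda(\rho)\gtrsim\rho^{D+\ell}\cdot\rho^{D}\cdot\rho^{n-D-\ell}\cdot\rho^{-(n+|S|-1)}(\log\rho)^\ell=\rho^d(\log\rho)^\ell .$$

### 4.3 Orders of vanishing

The upper bound must handle inputs whose entries have very different sizes. The next lemma controls the effect of the weaker entries.

**Lemma 6.** *Let $B$ be independent and $\emptyset\ne S\subseteq B$. For $\zeta\in\mathbb C^S$ and $v\in\mathbb C^{B\setminus S}$, put $F_\epsilon(\zeta,v)=F(\zeta+\epsilon v)$. Let $M$ be a minor of $F'_\epsilon$ of order $\nu\ge D(S)$, viewed as a polynomial in $(\epsilon,\zeta,v)$.*

(a) *$M$ is divisible by $\epsilon^{\nu-D(S)}$.*

(b) *If $S$ is optimal and $\nu>R(S)$, then $M$ is divisible by $\epsilon^{\nu-D(S)+1}$.*

*Proof.* Write $D=D(S)$. It suffices to prove the corresponding bounds as $\epsilon\to0$ for each $(\zeta,v)$ in some nonempty open set.

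The map $\beta(a,b)=F'(a)b$ is symmetric and real bilinear. The derivative of $F_\epsilon$ is
$$(\dot\zeta,\dot v)\mapsto\beta(\zeta,\dot\zeta)+\epsilon\big[\beta(v,\dot\zeta)+\beta(\zeta,\dot v)\big]+\epsilon^2\beta(v,\dot v).$$
Work on the open set where $A=\beta(\zeta,\cdot)|_{\mathbb C^S}$ has rank $D$. Let $\Pi$ be the orthogonal projection onto $(\operatorname{im}A)^\perp$, and define
$$E(\dot\zeta,\dot v)=\Pi\big[\beta(v,\dot\zeta)+\beta(\zeta,\dot v)\big],\qquad\dot\zeta\in\ker A,\quad \dot v\in\mathbb C^{B\setminus S}.$$
Taking the Schur complement of the invertible part of $A$ transforms $F_\epsilon'$ into
$$\mathrm{Id}_D\oplus\big(\epsilon E+O(\epsilon^2)\big). \tag{8}$$
The row and column operations and their inverses stay bounded as $\epsilon\to0$. This proves (a). It also proves (b), once we show that $\operatorname{rank}E\le R(S)-D$ for optimal $S$.

Write $v=\sum_lv_l$ with $v_l\in\mathbb C^{\{l\}}$, where $l$ runs over $B\setminus S$. Then $E=\sum_lE_l$, where
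$$E_l(\dot\zeta,\dot v_l)=\Pi\big[\beta(v_l,\dot\zeta)+\beta(\zeta,\dot v_l)\big].$$
Applying (8) with $S\cup\{l\}$ in place of $B$ gives
$$\operatorname{rank}E_l\le D(S\cup\{l\})-D\le1,$$
where the last inequality uses the optimality of $S$.

Let $N_l=\Pi\beta(\zeta,\mathbb C^{\{l\}})$, a subspace of $\operatorname{im}E_l$. Shrink the open set of $\zeta$ so that each $N_l$ is either nonzero throughout or zero throughout. We claim that $\operatorname{im}E_l=N_l$. In the nonzero case, this follows from $\operatorname{rank}E_l\le1$.

In the zero case, $\Pi\beta(\zeta,v_l)=0$ identically in $\zeta$. By the constant rank theorem, each $\dot\zeta\in\ker A$ is tangent to a curve in $\mathbb C^S$ on which $F$ is constant. Along this curve, $\operatorname{im}A$ is the tangent space of the local image manifold at a fixed point, so $\Pi$ is constant. Differentiating along the curve gives $\Pi\beta(\dot\zeta,v_l)=0$. Hence $E_l=0$, which proves the claim.

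Thus $\operatorname{im}E\subseteq\sum_lN_l\subseteq\Pi(\operatorname{im}F'(\zeta))$. The last space has dimension at most $R(S)-D$. ∎

### 4.4 Upper bound on $\Lambda$

If the ball $\|x\|\le\rho$ is partitioned into classes $\mathcal C$, then
$$\Lambda(\rho)\le\sum_{\mathcal C}\frac{\operatorname{vol}\bigcup_{x\in\mathcal C}T(x)}{\inf_{x\in\mathcal C}V(x)}. \tag{9}$$
Define the *size* of $a\in\mathbb C$ to be the least power of two that is at least $\max(1,|a|)$.

**The classes.** Given $x$, scan the columns of $H$ in order of decreasing $|x_l|$, breaking ties by index. Keep a column if it is not in the span of the earlier ones. This produces an ordered basis of $\kappa=\operatorname{rank}H$ columns. A class is specified by this ordered basis and the sizes of the corresponding entries of $x$.

There are boundedly many ordered bases, so we fix one and relabel it $1,\dots,\kappa$. The sizes satisfy $2\rho\ge b_1\ge\dots\ge b_\kappa\ge1$. On the class,
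$$V(x)\gtrsim b_1^n\,b_2\cdots b_\kappa. \tag{10}$$
If $b_1=1$, this follows from $V\ge1$. Otherwise use Lemma 5(b) with $k=1$ and $L=\{2\le j\le\kappa:b_j>1\}$.

**The volume.** Each discarded column is a combination of kept columns whose inputs are at least as large. Hence
$$H\tilde x=H\xi\quad\text{for some }\xi\in\mathbb C^{[\kappa]}\text{ with }|\xi_j|\lesssim b_j. \tag{11}$$
So every $y$ in a tube of the class satisfies $|y|^2=F(\xi)+\eta$ with $\|\eta\|_\infty\lesssim b_1$. We apply Lemma 2 to $(\xi,\eta)\mapsto F(\xi)+\eta$, rescaled to a cube.

To state the result, consider a minor of order $\nu\ge0$ of the Jacobian of $F|_{\mathbb C^{[\kappa]}}$, together with a monomial that occurs in it. Call this pair a *pattern*. Let $e_j$ be the number of columns of the minor that belong to $\xi_j$, plus the degree of the monomial in $(\operatorname{Re}\xi_j,\operatorname{Im}\xi_j)$. The minor is homogeneous of degree $\nu$, so $\sum_je_j=2\nu$. There are boundedly many patterns, and Lemma 2 gives
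$$\operatorname{vol}\bigcup_{x\in\mathcal C}T(x)\lesssim\sum_{\text{patterns}}b_1^{\,n-\nu}\prod_jb_j^{e_j}.$$
Put $b_{\kappa+1}=1$ and $t_j=b_j/b_{j+1}$. Dividing by (10), the contribution of the class to (9) is
$$\lesssim\sum_{\text{patterns}}\ \prod_{j=1}^\kappa t_j^{\omega_j},\qquad\omega_j=\nu-\sum_{l>j}e_l-j+1. \tag{12}$$

**The exponents.** Fix a pattern, and apply Lemma 6 with $B=[\kappa]$ and $S=[j]$. The monomial produces a nonzero term of order exactly $\sum_{l>j}e_l$ in $\epsilon$ in the corresponding minor of $F'_\epsilon$. Part (a) gives $\sum_{l>j}e_l\ge\nu-D([j])$, which is trivial if $\nu<D([j])$. Therefore
$$\omega_j\le D([j])-j+1\le d .$$

Suppose some exponent equals $d$, and let $k$ be the first index with $\omega_k=d$. Then $[k]$ is optimal and $\sum_{l>k}e_l=\nu-D([k])$. Part (b) forces
$$\nu\le R([k])\le D([k])+\ell=d+k-1+\ell .$$
Any $j$ with $\omega_j=d$ satisfies $d\le\nu-j+1$, and hence $k\le j\le k+\ell$. So at most $\ell+1$ of the integers $\omega_j$ equal $d$, and the others are at most $d-1$.

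**Summation.** Fix $b_1=\prod_jt_j=2^s$. The product in (12) is at most $2^{sd}\prod_{j:\,\omega_j<d}t_j^{-1}$. Once the $t_j$ with $\omega_j<d$ are chosen, there are at most $(s+1)^\ell$ choices for the others. Each $t_j$ ranges over powers of two, so the sum for fixed $s$ is $\lesssim2^{sd}(s+1)^\ell$. Since $d\ge1$, summing over $2^s\le2\rho$ gives
$$\Lambda(\rho)\lesssim\rho^d(\log\rho)^\ell .$$
This proves Theorem 2. ∎

## 5. Proof of Theorem 1

Let $k=\min\{m,\lceil n/2\rceil\}$. Since $F'(x)(\mathrm ix)=0$, we have $D(S)\le\min\{n,2|S|-1\}$. Therefore
$$D(S)-|S|+1\le\min\{|S|,\ n-|S|+1\}\le k. \tag{13}$$

Now let $|S|=k$. In the coordinates $(x,\bar x)$, the complexified Jacobian of $F$ is
$$\big[\ \operatorname{diag}(\bar H\bar x)\,H\ \ \big|\ \ \operatorname{diag}(Hx)\,\bar H\ \big].$$
A polynomial in $(x,\bar x)$ that vanishes on $\mathbb C^S$ has all its coefficients zero. So when computing maximal ranks, we may replace $\bar x$ by an independent vector $x'\in\mathbb C^S$.

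Let $x$ be a coordinate vector in $\mathbb C^S$, so that $Hx$ has no zero entry. Choose $x'\ne0$ so that the first $k-1$ entries of $\bar Hx'$ vanish. Its other entries are nonzero, because all $k\times k$ minors of $H$ are nonzero.

The matrix is now block triangular. In its first $k-1$ rows the left block vanishes, and the right block has rank $k-1$ already on the columns $S$. In the remaining $n-k+1\ge k$ rows, the left block has rank $k$ on the columns $S$, and rank $\min\{m,n-k+1\}$ on all columns. Hence
$$D(S)=2k-1,\qquad R(S)\ge k-1+\min\{m,n-k+1\}. \tag{14}$$
Together with (13), this gives $d=k$.

By (13), every optimal set $S'$ has $|S'|\ge k$, and so $D(S')=k+|S'|-1\ge2k-1$. There are three cases.

- If $k=m$, the only optimal set is $[m]$, so $\ell=0$.
- If $k<m$ and $n=2k-1$, then $\ell\le n-(2k-1)=0$.
- If $k<m$ and $n=2k$, then $\ell\le n-(2k-1)=1$, and (14) gives $\ell\ge1$.

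Theorem 2 completes the proof. ∎

**Example: every value of $\ell$ occurs.** Let $m=n\ge3$, and let $H$ have diagonal entries $1$ and off-diagonal entries $g\in(0,1)$. All rows outside $S$ agree on the columns $S$, so $D(S)\le|S|+1$ and $d\le2$. For $|S|=2$, the rows $(1,g),(g,1),(g,g)$ form a matrix with no zero minor, so (14) gives $D(S)=3$. Thus $d=2$, and every optimal set has $D(S)\ge3$. Since $H$ is invertible and has no zero entries, $R(S)=n$ for all nonempty $S$. Hence
$$C(P)=\log P+(n-3)\log\log P+O(1).$$

## 6. Further consequences of Theorem 3

**Proposition 7.** *In model A, if $H$ has no zero entries, then $C(P)=\frac12\log P+O(1)$. In model B2, for every $H$, $C(P)=\frac12\operatorname{rank}(H)\log P+O(1)$.*

*Proof.* In model A, classify $x$ by the positions and sizes $b_1\ge b_2$ of its two largest entries, labelled $1$ and $2$. Take $b_2=1$ if $m=1$. The matrix $J$ has one diagonal block for each receive antenna, and these blocks depend on disjoint sets of phases. Block $i$ has a column of length $|h_{i1}x_1|$. If $m\ge2$, it also has a $2\times2$ minor of the form $|h_{i1}h_{i2}x_1x_2|\sin(\theta_{i1}-\theta_{i2}+\text{const})$. Thus $V\gtrsim(b_1b_2)^n$.

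On the tubes, $|y_i|/|h_{i1}|=|x_1|+O(b_2)$ for all $i$. Their union therefore has volume $\lesssim b_1^{n+1}b_2^{n-1}$, and (9) gives $\Lambda\lesssim\sum b_1/b_2\lesssim\rho$. Inputs on a single antenna have $V\lesssim\rho^n$, and their tubes fill a volume $\gtrsim\rho^{n+1}$. So $\Lambda\asymp\rho$.

In model B2, use the classes of Section 4.4. The columns of $J$ are the columns of $H$ multiplied by $\mathrm i\tilde x_l$. Independence of the basis gives $V\gtrsim b_1\cdots b_\kappa$. By (11), the tubes of a class fill a volume $\lesssim(b_1\cdots b_\kappa)^2$. So $\Lambda\lesssim\sum b_1\cdots b_\kappa\lesssim\rho^\kappa$. Inputs supported on a fixed basis have $V\lesssim\rho^\kappa$, and their tubes fill a volume $\gtrsim\rho^{2\kappa}$. So $\Lambda\asymp\rho^\kappa$. ∎

**Proposition 8.** *Let $w_1=x_1+x_2+x_3$ and $w_2=x_1+2x_2+3x_3$. Model B1 with the $7\times5$ matrix*
$$H:(x_1,x_2,x_3,a_1,a_2)\mapsto(x_1,\ x_2,\ x_3,\ a_1+w_1,\ a_1-w_1,\ a_2+w_2,\ a_2-w_2)$$
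*has multiplexing gain $7/4$.*

*Proof.* Below, $x_j$, $a_i$ and $w_i$ include the transmit phases. Put $\sigma_i=|a_i|^2+|w_i|^2$ and $\tau_i=\operatorname{Re}(\bar a_iw_i)$, so that $|a_i\pm w_i|^2=\sigma_i\pm2\tau_i$.

*Lower bound.* Take independent amplitudes, with $|x_j|$ uniform on $[0,\sqrt\rho]$ and $|a_i|$ uniform on $[\rho/4,\rho/2]$. Then $\sqrt{\sigma_i}=|a_i|+O(1)$. Estimate $|x_j|$ by $|Y_j|$, and estimate $|a_i|$ by the root mean square of the moduli of the $i$th pair of outputs. All five errors have bounded second moment. Hence $I(X;Y)\ge\frac72\log\rho-O(1)$.

*Upper bound.* We use only that the $2\times3$ matrix defining $w$ has no zero minor, so we may assume $|x_1|\ge|x_2|\ge|x_3|$. Classify inputs by the sizes $b_j$ of $x_j$ and $c_i$ of $a_i$. Put $g_i=\max(c_i,b_1)$ and $\gamma_i=\min(c_i,b_1)$.

On the tubes, the squared moduli of the $i$th pair have sum $O(g_i^2)$ and difference $O(g_i\gamma_i)$. So the tubes of a class fill a volume
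$$\lesssim(b_1b_2b_3)^2\prod_{i=1}^2g_i^3\gamma_i .$$

Let $\hat u_k=\max(1,\|u_k\|_2)$, with $u$ as in Section 4.1. These seven numbers are $\asymp b_1,b_2,b_3,g_1,g_1,g_2,g_2$. Lemma 3 implies that $\|M_1M_2\|_2\asymp\|M_1\|_2\|M_2\|_2$ in bounded degree. Apply Lemma 5(a) with $I'=\{k\notin I:\|u_k\|_2>1\}$. It gives $V\gtrsim\|M\|_2\prod_k\hat u_k$ for every minor $M$ of the $\theta$-Jacobian of $(|u_k|^2/\hat u_k)_k$. Taking bounded linear combinations of rows, the same holds for the $\theta$-Jacobian of $(\sigma_i/g_i,\tau_i/g_i)_{i=1,2}$.

For each $i$ with $\gamma_i>1$, take the row $\tau_i/g_i$ and the column of the phase of $a_i$. This gives a diagonal minor of norm $\asymp\gamma_1\gamma_2$.

We may also add, for each $i$ with $b_{i+1}>1$, the row $\sigma_i/g_i$ and the column of the phase of $x_{i+1}$. The result is block triangular, since the $\sigma_i$ do not depend on the phases of $a_1,a_2$. The extreme coefficient in $\theta_1$, computed as in Lemma 5(b), shows that the new block has determinant of norm $\gtrsim\prod_{i=1}^2 b_1b_{i+1}/g_i$. Factors with $b_{i+1}=1$ are at most $1$, so they may be included in this product. Using the better of the two minors,
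$$V\gtrsim b_1b_2b_3\prod_{i=1}^2g_i^2\gamma_i\cdot\max\Big\{1,\frac{b_1^2b_2b_3}{g_1g_2}\Big\}.$$
Each class therefore contributes $\lesssim\min\{\rho^2b_1^3,\ \rho^4/b_1\}\le\rho^{7/2}$ to (9). There are $O((\log\rho)^5)$ classes, so $r\le7/4$. ∎
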